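# All homomorphisms between near-semirings of affiliated operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Nayak proved that a unital normal ∗-homomorphism $M\to N$ of von Neumann algebras extends to a homomorphism $M_{\rm aff}\to N_{\rm aff}$ of the near-semirings of affiliated operators. We determine exactly which unital ring homomorphisms extend, assuming neither linearity, continuity nor compatibility with adjoints. We then classify all near-semiring homomorphisms $M_{\rm aff}\to N_{\rm aff}$, for arbitrary $M$ and $N$. Outside types $\mathrm I_1$ and $\mathrm I_2$, we also classify all normalized multiplicative maps and all normalized homomorphisms between the lattices of domains. For complex-linear maps, automatic continuity can fail only on finite type I summands, and whether it fails there is independent of ZFC.

## 1. Introduction

Let $M\subseteq B(H)$ and $N\subseteq B(K)$ be von Neumann algebras. Operators need not be closed or densely defined, and sums and products have their natural domains. For $a,b\in M$ with $\ker b\subseteq\ker a$, let $a/b$ be the operator $b\xi\mapsto a\xi$. Following [GN], let $M_{\rm aff}$ be the set of these quotients. Their domains form the set
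$$L(M)=\{\operatorname{ran}b:b\in M\}.$$

The Kaufman inverse $T^\dagger$ is the operator $T\xi\mapsto(1-P)\xi$, where $P$ is the projection onto $\overline{\ker T}$. The adjoint $T^*$ is taken with values in $\overline{\operatorname{dom}T}$. We write $\bot=0/0=0^\dagger$ for the operator with domain $\{0\}$. A *near-semiring homomorphism* is any map preserving sums and products.

### Previous results

Ghosh and Nayak showed that $M_{\rm aff}$ is closed under $+,\cdot,\dagger,*$, and that $L(M)$ is a lattice under sum and intersection. The closed elements of $M_{\rm aff}$ are exactly the operators affiliated with $M$ in the sense of Murray and von Neumann. Their main theorem is the following.

**Theorem** ([GN, 3.10, 4.14, 4.15, 5.5, 5.6]). *A unital normal ∗-homomorphism $\Phi:M\to N$ has a unique extension $M_{\rm aff}\to N_{\rm aff}$ preserving products and $\dagger$. The extension also preserves sums, adjoints, closedness, density of domains and closures. Moreover, $\Phi$ induces a lattice homomorphism $L(M)\to L(N)$.*

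For densely defined closed operators affiliated with finite algebras, functoriality was known earlier; see [N]. To my knowledge, the theorem above is the strongest previous extension theorem.

Lattice *isomorphisms* have been classified for closed subspaces [FL] and for projection lattices [Mo]. The recent preprint [J], of which I have seen only excerpts, concerns the reconstruction of Jordan structure from $L(M)$. I claim no priority for the bijective case of Theorem C below.

### New results

A ring homomorphism is only assumed to be additive and multiplicative. A unital ring homomorphism $\Phi:M\to N$ is **admissible** if it sends injective operators to injective operators. There are two basic kinds of building block, neither required to be unital.

* A ring homomorphism is **bounded** if it is bounded on the unit ball. It is then continuous and real-linear. It is **σ-normal** if $\Phi(\sum p_m)=\sum\Phi(p_m)$ in the weak operator topology for every orthogonal sequence of projections.

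* Let $Z$ be the centre of $M$. For finite $n$, let $z_n$ be the central projection of the type $\mathrm I_n$ summand. For an ultrafilter $\mathcal U$ of central projections containing some $z_n$, put
$$I_{\mathcal U}=\{a\in M:za=0\text{ for some }z\in\mathcal U\},\qquad O_{\mathcal U}=Z/(Z\cap I_{\mathcal U}).$$
An element of $Z$ is nonzero in $O_{\mathcal U}$ exactly when its support lies in $\mathcal U$. Hence $O_{\mathcal U}$ is an integral domain. Also $M/I_{\mathcal U}\cong M_n(O_{\mathcal U})$. A ring homomorphism $\Phi$ is **local** if it vanishes on some such $I_{\mathcal U}$ and makes $\Phi(1)K$ a torsion-free $O_{\mathcal U}$-module.

**Theorem A.** *For a unital ring homomorphism $\Phi:M\to N$, the following are equivalent.*

(a) *$\Phi$ extends to a multiplicative map $M_{\rm aff}\to N_{\rm aff}$.*

(b) *$\Phi$ extends to a near-semiring homomorphism $M_{\rm aff}\to N_{\rm aff}$.*

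(c) *$\Phi$ is admissible.*

(d) *$\Phi=\Phi_0+\Phi_1+\dots+\Phi_k$ is a finite sum of ring homomorphisms with mutually annihilating ranges, where $\Phi_0$ is bounded and σ-normal and the others are local.*

*The extension in* (b) *is unique and is given by*
$$\Phi_{\rm aff}(a/b)=\Phi(a)/\Phi(b).$$
*If $M$ has no abelian summand, the extension in* (a) *is also unique. If $M$ has no finite type I summand, the conditions hold exactly when $\Phi$ is bounded and σ-normal.*

**Theorem B.**

1. *For arbitrary $M$ and $N$, the near-semiring homomorphisms $M_{\rm aff}\to N_{\rm aff}$ are exactly the maps*
$$T\longmapsto c\,\bigl(\Phi_{\rm aff}(T)\oplus0_{(1-e)K}\bigr)\,c^\dagger,$$
*where $c\in N$, $e\in N$ is a projection (possibly zero) with $eK\perp\ker c$, and $\Phi:M\to eNe$ is admissible.*

2. *If $M$ has no abelian summand, every multiplicative map $\Psi:M_{\rm aff}\to N_{\rm aff}$ with $\Psi(0)=0$ and $\Psi(\bot)=\bot$ equals $\Phi_{\rm aff}$ for an admissible $\Phi$. In particular, it is additive.*

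Part 2 has no analogue on $M$ itself, where $a\mapsto a\otimes a$ is multiplicative.

**Theorem C.** *Suppose $M$ has no summand of type $\mathrm I_1$ or $\mathrm I_2$. The formula*
$$\theta(\operatorname{ran}a)=\operatorname{ran}\Phi(a)$$
*gives a bijection between admissible homomorphisms $\Phi:M\to N$ and lattice homomorphisms $\theta:L(M)\to L(N)$ with $\theta(0)=0$ and $\theta(H)=K$.*

**Theorem D.** *Let $\Phi$ be admissible, and put $\Phi^\sharp(a)=\Phi(a^*)^*$.*

1. *$\Phi_{\rm aff}$ preserves inclusions of operators and closedness.*

2. *$\Phi_{\rm aff}$ preserves density of domains if and only if $\Phi^\sharp$ is admissible. It then preserves closability and closures, hence strong sums and strong products. This is always the case if $\Phi$ is bounded.*

3. *$\Phi_{\rm aff}$ preserves adjoints if and only if $\Phi=\Phi^\sharp$. In that case $\Phi$ is bounded and $\Phi_{\rm aff}$ preserves $\dagger$. If $M$ has no abelian summand, preservation of $\dagger$ implies $\Phi=\Phi^\sharp$.*

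Theorems A and D recover the Ghosh–Nayak extension as a special case. Section 8 characterizes their maps algebraically, shows that the present class is strictly larger even up to conjugation, and proves the independence statement.

**Sources of the methods.** Section 4 adapts the finite-singularity method of Bade and Curtis [BC] to nonlinear maps. Stein [S] used that method for linear homomorphisms of von Neumann algebras. For ∗-homomorphisms, the link between countable additivity and lattice operations is due to Bunce and Hamhalter [BH]. Lemma 3.1 is a version of the familiar principle that torsion-free modules over semihereditary rings are flat. Section 5 uses Peirce decompositions as in [Ma], and Section 6 uses the graph calculus of von Neumann's coordinatization theorem [vN].

## 2. Preliminaries

For a rectangular matrix $a$ over $M$, let $k(a)$ be the projection onto $\ker a$, and put $s(a)=1-k(a)$. Homomorphisms act on matrices entrywise.

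**Douglas' lemma** [GN, 3.1]. For matrices $a,b$ over $M$ with the same number of rows, the following are equivalent:

* $\operatorname{ran}a\subseteq\operatorname{ran}b$;
* $aa^*\le\lambda bb^*$ for some $\lambda>0$;
* $a=bx$ for a matrix $x$ over $M$.

The rectangular case follows from the square case by padding with zeros. We record three consequences.

**(F1)** An everywhere defined $a/b\in M_{\rm aff}$ lies in $M$. Indeed, $1=bx$ gives $a/b=ax$.

**(F2)** If $H=\operatorname{ran}b\oplus\operatorname{ran}b'$ algebraically, the associated idempotents lie in $M$. They are $bx$ and $b'x'$, where $1=bx+b'x'$.

**(F3)** For a projection $e\in M$, the set $(eMe)_{\rm aff}$ consists of the $T\in M_{\rm aff}$ with domain and range in $eH$. Indeed, if $T=a/b$ and $b=|b^*|u$ is the polar decomposition, then $T=(au^*)/|b^*|$.

We also use two formulas from [GN, 4.9, 4.10]. If $P\in M$ is the projection onto $\overline{\ker(a/b)}$, then
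$$(a/b)^\dagger=((1-P)b)/a,\qquad (a/b)^*=(b^*)^\dagger a^*.\tag{1}$$

Two elementary facts hold for all operators. An operator $T$ is injective exactly when $\bot T=\bot$. An injective operator $E$ with $E^2=E$ is the identity on its domain.

Finally, we need a standard decomposition.

**(P$_m$)** If $M$ has no summand of type $\mathrm I_n$ with $n<m$, there are orthogonal projections $p_1,\dots,p_{2m-1}$ with sum $1$ such that $p_1\sim\dots\sim p_m$ and every $p_i\precsim p_1$.

On the type $\mathrm{II}_1$ and properly infinite parts, divide the identity into $m$ equivalent projections. On the type $\mathrm I_n$ part, take $m$ diagonal projections of rank $\lfloor n/m\rfloor$, together with the at most $m-1$ remaining diagonal matrix units.

## 3. The extension

**Lemma 3.1.** *If $\Phi$ is admissible, then $\ker\Phi(a)=\operatorname{ran}\Phi(k(a))$ for every matrix $a$ over $M$.*

*Proof.* The inclusion $\supseteq$ follows from $ak(a)=0$. For the other, suppose $\Phi(a)\eta=0$.

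First let $a\in M$, with polar decomposition $a=u|a|$. The operator $b=|a|+k(a)$ is injective, and $bs(a)=u^*a$. Thus $\Phi(b)\Phi(s(a))\eta=0$. Admissibility gives $\eta=\Phi(k(a))\eta$.

Next let $a$ be a row. Write $a=cw$, where $c=(aa^*)^{1/2}\in M$ and $w$ is a row with $k(c)w=0$ and $w^*w=s(a)$. Since $\Phi(w)\eta\in\ker\Phi(c)$, the first case gives
$$\Phi(w)\eta=\Phi(k(c)w)\eta=0.$$
Hence $\Phi(s(a))\eta=0$.

In general, induct on the number of rows. Write $a=\binom{a'}{r}$ with $r$ a row, and put $k'=k(a')$ and $k''=k(rk')$. By induction $\eta=\Phi(k')\eta$, so $\Phi(rk')\eta=0$. The row case gives $\eta=\Phi(k'')\eta$, and hence $\eta=\Phi(k'k'')\eta$. Since $ak'k''=0$, we have $k'k''=k(a)k'k''$. Thus $\eta\in\operatorname{ran}\Phi(k(a))$. ∎

**Proof of the equivalence of (a), (b) and (c) in Theorem A.** Clearly (b) implies (a). If $\Psi$ is a multiplicative extension and $a\in M$ is injective, then $\Psi(1/a)\Phi(a)=1$. So (a) implies (c).

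Assume (c). On subspaces of the spaces $H^n$ that are ranges of matrices over $M$, define
$$\theta_\Phi(\operatorname{ran}a)=\operatorname{ran}\Phi(a).$$
By Douglas' lemma, this map is well defined and monotone. It commutes with Cartesian products and with images under matrices, each matrix $x$ being replaced by $\Phi(x)$.

It also commutes with preimages. This follows from Lemma 3.1, because $x^{-1}(\operatorname{ran}a)$ is a coordinate projection of $\ker\begin{pmatrix}x&-a\end{pmatrix}$. Now $V+W$ is the image of $V\times W$ under addition, and $V\cap W$ is its preimage under the diagonal map. So $\theta_\Phi$ preserves sums and intersections.

If $\ker b\subseteq\ker a$, then $ak(b)=0$, and Lemma 3.1 gives $\ker\Phi(b)\subseteq\ker\Phi(a)$. The graph of $a/b$ is $\operatorname{ran}\binom ba$. Hence $\Phi_{\rm aff}$ is well defined, extends $\Phi$, and satisfies
$$\operatorname{Gr}\Phi_{\rm aff}(T)=\theta_\Phi(\operatorname{Gr}T).\tag{2}$$
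Both
$$\operatorname{Gr}(S+T)=\{(\xi,\eta+\zeta):(\xi,\eta)\in\operatorname{Gr}S,\ (\xi,\zeta)\in\operatorname{Gr}T\}$$
and
$$\operatorname{Gr}(ST)=\{(\xi,\zeta):(\eta,\zeta)\in\operatorname{Gr}S,\ (\xi,\eta)\in\operatorname{Gr}T\text{ for some }\eta\}$$
are obtained from $\operatorname{Gr}S\times\operatorname{Gr}T$ by a preimage and then an image under matrices with entries $0$ and $1$. By (2), $\Phi_{\rm aff}$ preserves sums and products. ∎

**Proof of the uniqueness statements.** Let $\Psi$ be a multiplicative extension of $\Phi$. Suppose first that $\Psi(\bot)=\bot$, so that $\Psi$ preserves injectivity.

For $T=a/b$, put $j=b/b=bb^\dagger$. This is an injective idempotent, so $\Psi(j)$ is the identity on a subspace $D$. The equation $\Psi(j)=\Phi(b)\Psi(b^\dagger)$ gives $D\subseteq\operatorname{ran}\Phi(b)$. The equation $T=Tj$ gives $\operatorname{dom}\Psi(T)\subseteq D$. Finally, $Tb=a$ shows that $\Psi(T)$ extends $\Phi(a)/\Phi(b)$. Therefore $\Psi(T)=\Phi_{\rm aff}(T)$.

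It remains to prove $\Psi(\bot)=\bot$. If $\Psi$ is additive, this follows from $1+\bot=\bot$.

Suppose instead that $M$ has no abelian summand, and let $\eta\in\operatorname{dom}\Psi(\bot)$. Let $p$ be one of the projections in (P$_2$), and put $q=1-p$. Choose $v=qvp$ with $v^*v=p$. For $j=q/q$ we have
$$\bot j=\bot,\qquad j(1+v)=j,\qquad jv=v.$$
The first identity gives $\eta\in\operatorname{dom}\Psi(j)$. The others give
$$\Psi(j)\eta=\Psi(j)(\eta+\Phi(v)\eta)=\Psi(j)\eta+\Phi(v)\eta.$$
Thus $\Phi(v)\eta=0$, so $\Phi(p)\eta=0$. Summing over the three projections gives $\eta=0$. ∎

## 4. The structure of admissible homomorphisms

**Lemma 4.1.** *Let $(E_\alpha)$ be a bounded net in $B(K)$ with $E_\alpha E_\beta=E_\beta E_\alpha=E_\alpha$ for $\alpha\le\beta$. It converges weakly to an idempotent $Q$ with $E_\alpha Q=QE_\alpha=E_\alpha$.*

*Proof.* Every weak cluster point $Q$ satisfies the last equations. For two cluster points $Q,Q'$, it follows that $QQ'=Q'Q=Q'$, and by symmetry this also equals $Q$. So there is exactly one cluster point, and it is idempotent. ∎

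**Lemma 4.2.** *Let $\Phi:M\to B(K)$ be a unital ring homomorphism.*

1. *If $\Phi$ is bounded, it is admissible if and only if it is σ-normal.*
2. *If $\Phi$ vanishes on $I_{\mathcal U}$, where $z_n\in\mathcal U$, it is admissible if and only if $K$ is torsion-free over $O_{\mathcal U}$.*

*Proof.* (1) Let $\Phi$ be admissible and let $(p_m)$ be an orthogonal sequence of projections. After adjoining one projection, we may assume $\sum p_m=1$. By Lemma 4.1, $\sum\Phi(p_m)$ converges weakly to an idempotent $Q$ with $\Phi(p_m)(1-Q)=0$. The operator $a=\sum2^{-m}p_m$ is injective, and norm continuity gives $\Phi(a)(1-Q)=0$. Hence $Q=1$.

Conversely, let $\Phi$ be σ-normal, let $a$ be injective, and suppose $\Phi(a)\eta=0$. The projections $e_m=1_{[1/m,\infty)}(|a|)$ lie in $Ma$ and increase to $1$. So $\eta$ is the weak limit of $\Phi(e_m)\eta=0$.

(2) Let $\Phi$ be admissible and let $c\in Z\setminus I_{\mathcal U}$. Then $s(c)\in\mathcal U$, so $c$ is congruent modulo $I_{\mathcal U}$ to the injective operator $c+k(c)$. Thus $\Phi(c)$ is injective.

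Conversely, suppose $K$ is torsion-free, and let $a\in M$ be injective. Identify $Mz_n$ with $M_n(L^\infty(\Omega))$. Then $az_n$ is invertible almost everywhere, so $d=\det(az_n)\in Z$ has support $z_n$. Hence $\Phi(d)$ is injective. Since $d=\operatorname{adj}(az_n)\,a$, so is $\Phi(a)$. ∎

**Proof of the equivalence of (c) and (d).** Suppose $\Phi=\sum\Phi_i$ with mutually annihilating ranges. Then $K$ is the direct sum of the closed invariant subspaces $\Phi_i(1)K$, and $\Phi$ is admissible exactly when each restriction is admissible.

By Lemma 4.2, it therefore suffices to prove the following. *Every* unital ring homomorphism has such a finite decomposition in which $\Phi_0$ is bounded and each other summand vanishes on some $I_{\mathcal U}$, with $\mathcal U$ containing some $z_n$.

Put
$$\nu(x)=\sup_{\|a\|\le1}\|\Phi(ax)\|,\qquad J=\{x\in M:\nu(x)<\infty\}.$$
The function $\nu$ is subadditive, and $\nu(xy)\le\nu(x)\|\Phi(y)\|$. Since $\Phi$ is $\mathbb Q$-linear, $\nu(yx)\le m\nu(x)$ for every positive integer $m\ge\|y\|$. Thus $J$ is a two-sided ideal, and $\nu$ is monotone on projections.

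*Step 1. There is no infinite orthogonal sequence of projections outside $J$.*

Given such a sequence $(p_m)$, choose $a_m$ with $\|a_m\|\le2^{-m}$ and $\|\Phi(a_mp_m)\|>m\|\Phi(p_m)\|$. For $a=\sum a_mp_m$ we have $\Phi(a)\Phi(p_m)=\Phi(a_mp_m)$. Then $\|\Phi(a)\|>m$ for all $m$, which is impossible.

*Step 2. There are finitely many singular ultrafilters.*

Let $\mathcal B$ be the Boolean algebra of central projections, and let $\mathcal I=\mathcal B\cap J$. If $\mathcal B/\mathcal I$ were infinite, it would contain an infinite disjoint sequence of nonzero elements. Lifting this sequence and making it orthogonal would contradict Step 1. So $\mathcal B/\mathcal I$ is finite. Its atoms give distinct ultrafilters $\mathcal U_1,\dots,\mathcal U_k$, with $k\ge0$, such that
$$\mathcal B\setminus\mathcal I=\mathcal U_1\cup\dots\cup\mathcal U_k.$$

*Step 3. Each $\mathcal U_i$ contains some $z_n$.*

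For $m\ge1$, put $w_m=1-\sum_{n<2^m}z_n$. There is an orthogonal sequence of projections $(p_m)$ such that $w_m$ is a sum of $2^{m+1}$ projections subequivalent to $p_m$.

On the type $\mathrm{II}_1$ and properly infinite parts, obtain $p_m$ by successive halving. On the type $\mathrm I_n$ part, choose orthogonal diagonal projections of ranks $\lfloor n/2^m\rfloor$. These ranks have sum at most $n$, and $n\le2^{m+1}\lfloor n/2^m\rfloor$ when $n\ge2^m$.

By Step 1, some $p_m$ belongs to $J$. Then $w_m\in J$, so each $\mathcal U_i$ contains the finite sum $\sum_{n<2^m}z_n$. It therefore contains one of its terms.

*Step 4. We have $C:=\sup_{z\in\mathcal I}\nu(z)<\infty$.*

Suppose not. For $z,w\in\mathcal I$ we have $\nu(w)\le\nu(z)+\nu(w(1-z))$. So we can inductively choose orthogonal $x_m\in\mathcal I$ with $\nu(x_m)\ge m$. Partition $\mathbb N$ into infinitely many infinite sets $A_j$. By monotonicity, the orthogonal projections $\sum_{m\in A_j}x_m$ all lie outside $J$. This contradicts Step 1.

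*Step 5. The decomposition.*

By Step 4 and Lemma 4.1, the net $(\Phi(z))_{z\in\mathcal I}$ converges weakly to an idempotent $Q\in N$. This idempotent commutes with $\Phi(M)$, and $\Phi(z)(1-Q)=0$ for $z\in\mathcal I$. The homomorphism $\Phi_0(a)=\Phi(a)Q$ is bounded by $C$ on the unit ball.

If $k=0$, then $Q=1$ and we are done. Otherwise choose orthogonal central projections $y_i\in\mathcal U_i$ with sum $1$, and put
$$\Phi_i(a)=\Phi(ay_i)(1-Q).$$
The homomorphisms $\Phi_0,\dots,\Phi_k$ have mutually annihilating ranges and sum to $\Phi$. Suppose $za=0$ with $z\in\mathcal U_i$. The projection $y_i(1-z)$ lies in no $\mathcal U_j$, so it lies in $\mathcal I$. Hence
$$\Phi_i(a)=\Phi(a)\Phi(y_i(1-z))(1-Q)=0.$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Part 1.** The restriction of $c$ to $s(c)K$ is a linear bijection onto $\operatorname{ran}c$, with inverse $c^\dagger$. Conjugation by a linear bijection preserves sums and products. So every map of the stated form is a near-semiring homomorphism.

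Conversely, let $\Psi$ be a near-semiring homomorphism. From $0+0=0$, the operator $\Psi(0)$ is zero on its domain $D\in L(N)$. From $T+0=T$ and $1T=T$, every $\Psi(T)$ has domain and range in $D$. From $a+(-a)=0$, we get $\operatorname{dom}\Psi(a)=D$ for $a\in M$.

Choose $c\in N$ with range $D$, and put $s=s(c)$. By (F3),
$$\Psi'(T)=c^\dagger\Psi(T)\,c|_{sK}$$
defines a near-semiring homomorphism into $(sNs)_{\rm aff}$. By (F1), it maps $M$ into $sNs$.

Let $e$ be the range projection of the idempotent $E=\Psi'(1)$. Since $(e-E)^2=0$, the element $g=s+e-E$ is invertible in $sNs$. It satisfies $Eg=ge$. Replacing $c$ by $cg$, we may therefore assume $\Psi'(1)=e$.

Now $\Psi'(T)=e\Psi'(T)e$, including equality of domains. Thus $\Psi'(T)=\Psi''(T)\oplus0_{(s-e)K}$, where $\Psi''$ is a near-semiring homomorphism into $(eNe)_{\rm aff}$. Its restriction $\Phi:M\to eNe$ is a unital ring homomorphism. By Theorem A, $\Phi$ is admissible and $\Psi''=\Phi_{\rm aff}$.

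**Part 2.** For $a\in M$, the identity $0a=0$ shows that $\Psi(a)$ is everywhere defined. So $\Phi=\Psi|_M$ takes values in $N$. Since $\Psi(\bot)=\bot$, the map $\Psi$ preserves injectivity. In particular, $\Phi(1)=1$.

Let $p$ be a projection and put $j=p/p$. Then $\Psi(j)$ is the identity on a subspace $D$. The identities $pj=j$ and $jp=p$ give $D=\operatorname{ran}\Phi(p)$. The identity $\bot(1-p)=0j$ gives $D=\ker\Phi(1-p)$. The same holds with $p$ and $1-p$ interchanged, so
$$\Phi(p)+\Phi(1-p)=1.$$
Consequently, for all $x,y\in M$,
$$\Phi(xy)=\Phi(xpy)+\Phi(x(1-p)y).\tag{3}$$

Take $p_1,p_2,p_3$ as in (P$_2$). By (3), $\Phi(a)=\sum_i\Phi(ap_i)$. It therefore suffices to prove additivity on $Mp$ for each $p=p_i$. Choose $v=(1-p)vp$ with $v^*v=p$. For $a,b\in Mp$, put $x=a+bv^*$ and $y=p+v$. Then $xpy=a$ and $x(1-p)y=b$, so (3) gives
$$\Phi(a+b)=\Phi(a)+\Phi(b).$$
Thus $\Phi$ is a unital ring homomorphism, and Theorem A gives $\Psi=\Phi_{\rm aff}$. ∎

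## 6. Proof of Theorem C

Section 3 shows that an admissible $\Phi$ induces a lattice homomorphism. Conversely, let $\theta$ be given.

Take $p_1,\dots,p_5$ as in (P$_3$), and put
$$M_{ji}=p_jMp_i,\qquad H_i=p_iH,\qquad H^i=(1-p_i)H,\qquad K_i=\theta(H_i),\qquad K^i=\theta(H^i).$$
Then $K=\bigoplus K_i$ algebraically, and $K^i=\sum_{j\ne i}K_j$. By (F2), the coordinate idempotents $E_i$ belong to $N$.

Call the elements of $M_{ji}$ *off-diagonal* if $i\ne j$. For each $i$, fix an off-diagonal $v_i$ with $v_i^*v_i=p_i$. Since $p_i\precsim p_k$ for $k\le3$, we also have the following.

(∗) For every $k\le3$, each element of $M_{ji}$ is a product $wu$ with $w\in M_{jk}$ and $u\in M_{ki}$.

*Step 1. Off-diagonal elements.*

For $x\in(1-p_i)Mp_i$, the subspace
$$G_i(x)=\operatorname{ran}(p_i-x)=\{\xi-x\xi:\xi\in H_i\}$$
is an algebraic complement of $H^i$. Hence
$$\theta(G_i(x))=\{\eta-\phi(x)\eta:\eta\in K_i\}$$
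for a unique linear map $\phi(x):K_i\to K^i$. Extend $\phi(x)$ by zero on $K^i$. Then $E_i-\phi(x)$ is the idempotent onto $\theta(G_i(x))$ along $K^i$, so $\phi(x)\in N$ by (F2). Also $\phi(0)=0$.

The graph identities below hold for linear maps in any direct sum of vector spaces. We apply $\theta$ to each identity in $H$ and compare with the same identity in $K$.

First, for $j\ne i$,
$$G_i(p_jx)=\Bigl(G_i(x)+\sum_{l\ne i,j}H_l\Bigr)\cap(H_i+H_j).$$
This gives
$$\phi(p_jx)=E_j\phi(x).\tag{4}$$

Second, let $i,j,k$ be distinct, with $x\in M_{ji}$, $u\in M_{ki}$ and $w\in M_{jk}$. Then
$$G_i(x+wu)=\bigl(G_i(x+u)+G_k(w)\bigr)\cap(H_i+H_j).$$
Together with (4), this gives
$$\phi(x+wu)=\phi(x)+\phi(w)\phi(u).\tag{5}$$
In particular, $\phi(wu)=\phi(w)\phi(u)$. By (∗), $\phi$ is additive on each off-diagonal $M_{ji}$.

Third, for off-diagonal $x\in M_{ji}$, we have $\operatorname{ran}x=(G_i(x)+H_i)\cap H_j$ and $H_i\cap\ker x=G_i(x)\cap H_i$. Hence
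$$\theta(\operatorname{ran}x)=\operatorname{ran}\phi(x),\qquad\theta(H_i\cap\ker x)=K_i\cap\ker\phi(x).\tag{6}$$
In particular, $\phi(v_i)$ is injective on $K_i$.

*Step 2. The ring homomorphism.*

Let $a\in M_{ii}$, and write $a=wu$ with $u\in M_{ki}$, $w\in M_{ik}$ and $k\ne i$. We claim that
$$\phi(y)\phi(w)\phi(u)=\phi(ya)\qquad(y\in M_{li},\ l\ne i).\tag{7}$$
For $l\ne k$, apply (5) twice. For $l=k$, use (∗) to factor $y$ through an index in $\{1,2,3\}\setminus\{i,k\}$, then apply the previous case and (5).

Taking $y=v_i$ in (7) shows that $\phi(a):=\phi(w)\phi(u)$ is independent of the factorization. It also shows that $\phi$ is additive on $M_{ii}$ and that $\phi(p_i)=E_i$.

We now have $\phi(xy)=\phi(x)\phi(y)$ for all $x\in M_{lj}$ and $y\in M_{ji}$. If $x$ is off-diagonal, this is (5), (7), or the definition on diagonal blocks. If $x$ is diagonal, write it as a product of two off-diagonal elements. Hence
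$$\Phi(a)=\sum_{i,j}\phi(p_jap_i)$$
is a unital ring homomorphism $M\to N$. By (4), it agrees with $\phi$ on each $(1-p_i)Mp_i$.

*Step 3. We have $\theta(\operatorname{ran}a)=\operatorname{ran}\Phi(a)$ for all $a\in M$.*

An element $y\in p_iM$ has the same range as the off-diagonal element $|y^*|v_i^*$. By Douglas' lemma, their images under $\Phi$ also have equal ranges. So (6) proves the claim for $y$.

Next let $a=(p_i-x)y$, with $y\in p_iM$ and $x\in(1-p_i)Mp_i$. The claim for $a$ follows from
$$\operatorname{ran}a=G_i(x)\cap(\operatorname{ran}y+H^i).$$

We split an arbitrary $a$ into five pieces of this form. Put
$$h_i=a^*p_ia-\tfrac15a^*a,$$
so that $\sum h_i=0$. Start with $r_1=1$. For $i\le4$, put $q_i=1_{(0,\infty)}(r_ih_ir_i)$ and $r_{i+1}=r_i-q_i$. Finally put $q_5=r_5$.

The $q_i$ are orthogonal projections with sum $1$. For $i\le4$, we have $q_ih_iq_i\ge0$ and $q_5h_iq_5\le0$. Since $\sum h_i=0$, also $q_5h_5q_5\ge0$. Thus, for all $i$ and $\xi$,
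$$\|aq_i\xi\|^2\le5\|p_iaq_i\xi\|^2.$$
Douglas' lemma, applied to adjoints, gives $aq_i=b_ip_iaq_i$ with $b_i\in M$. So $aq_i$ has the required form, with $y=p_iaq_i$ and $x=-(1-p_i)b_ip_i$. Therefore
$$\theta(\operatorname{ran}a)=\sum_i\theta(\operatorname{ran}aq_i)=\sum_i\operatorname{ran}\Phi(aq_i)=\operatorname{ran}\Phi(a).$$

*Step 4. Admissibility and uniqueness.*

Let $a$ be injective and suppose $\Phi(a)\eta=0$. The sum of the subspaces $\operatorname{ran}(ap_i)$ is direct. By Step 3, so is the sum of the subspaces $\operatorname{ran}\Phi(ap_i)$. Hence $\Phi(ap_i)\eta=0$ for every $i$.

The off-diagonal element $x=v_i|ap_i|$ belongs to $Map_i$ and is injective on $H_i$. So $\phi(x)E_i\eta=0$, and (6) gives $E_i\eta=0$. Thus $\eta=0$, and $\Phi$ is admissible.

Finally, $\theta$ determines the range and kernel of $\Phi(f)$ for every idempotent $f\in M$. Idempotents generate $M$ as a ring: an off-diagonal $x\in M_{ji}$ equals $(p_i+x)-p_i$, and (∗) gives the diagonal blocks. So $\Phi$ is unique. ∎

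## 7. Proof of Theorem D

**Part 1.** Inclusions are preserved by (2). A closed graph is the range of a projection $P\in M_2(M)$. Its image under $\theta_\Phi$ is the range of the bounded idempotent $\Phi(P)$, which is closed.

**Part 2.** Suppose $\Phi^\sharp$ is admissible. Let $V=\operatorname{ran}a$ for a matrix $a$ over $M$, and let $l=s(a^*)$ be the projection onto $\overline V$. Lemma 3.1 for $\Phi^\sharp$ gives
$$\ker\Phi(a)^*=\ker\Phi^\sharp(a^*)=\operatorname{ran}\Phi^\sharp(1-l)=\ker\Phi(l)^*.$$
Taking orthogonal complements gives
$$\overline{\theta_\Phi(V)}=\theta_\Phi(\overline V).\tag{8}$$
Applying (8) to domains and graphs gives preservation of density, closability and closures.

Conversely, suppose density is preserved. If $a$ is injective, then $a^*/a^*$ is densely defined. So $\Phi(a^*)$ has dense range, and $\Phi^\sharp(a)$ is injective.

If $\Phi$ is bounded, it is σ-normal by Lemma 4.2. Then $\Phi^\sharp$ is also bounded and σ-normal, hence admissible.

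**Part 3.** Preservation of adjoints clearly implies $\Phi=\Phi^\sharp$. Assume $\Phi=\Phi^\sharp$. If $\|a\|\le1$, write $1-a^*a=b^*b$ and apply $\Phi$. This gives $\|\Phi(a)\|\le1$.

Let $T=a/b$, and let $P$ be the projection onto the closure of $\ker T=b(\ker a)$. By Lemma 3.1 and (8), $\Phi(P)$ is the orthogonal projection onto $\overline{\ker\Phi_{\rm aff}(T)}$. The formulas (1) now show that $\Phi_{\rm aff}$ preserves $\dagger$ and $*$.

Finally, suppose $M$ has no abelian summand and $\Phi_{\rm aff}$ preserves $\dagger$. For every projection $p$,
$$\Phi(p)=\Phi_{\rm aff}(p^\dagger p)=\Phi(p)^\dagger\Phi(p)$$
is an orthogonal projection. So $\Phi$ and $\Phi^\sharp$ agree on the subring $R$ generated by the projections. It remains to see that $R=M$.

Let $x\in(1-p)Mp$ with $\|x\|\le\frac12$. Put $h=2(x+x^*)$ and $\gamma=2p-1$. These anticommute, so $w=h+\gamma(1-h^2)^{1/2}$ is a self-adjoint unitary. Hence
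$$x=(1-p)\,\tfrac{1+w}{2}\,p\in R.$$
Taking integer multiples gives $(1-p)Mp\subseteq R$ for every projection $p$. By (P$_2$), these subspaces generate $M$ as a ring. ∎

## 8. Consequences and sharpness

### An algebraic characterization of the Ghosh–Nayak maps

**Corollary E.** *Let $M$ be σ-finite, and let $\Psi:M_{\rm aff}\to N_{\rm aff}$ be any map with $\Psi(0)=0$ and $\Psi(i1)=i1$. The following are equivalent.*

1. *$\Psi=\Phi_{\rm aff}$ for a unital normal ∗-homomorphism $\Phi$.*
2. *$\Psi$ preserves sums, products and adjoints.*

*If $M$ has no abelian summand, they are also equivalent to:*

3. *$\Psi$ preserves products and $\dagger$.*

*Proof.* By Theorems A and D, (1) implies the other conditions. Under (2), the identity $0a=0$ and (F1) show that $\Psi$ maps $M$ into $N$. Also $\Psi(1)=\Psi(i1)^4=1$, so Theorem A applies. Under (3), we have $\Psi(\bot)=\Psi(0)^\dagger=\bot$, so Theorem B applies.

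In both cases $\Psi=\Phi_{\rm aff}$ with $\Phi$ admissible. By Theorem D, $\Phi$ is bounded and preserves adjoints. It is complex-linear because $\Phi(i1)=i1$, and σ-normal by Lemma 4.2. On a σ-finite algebra this means completely additive, hence normal. ∎

### Reduction to ∗-homomorphisms

Say that $M$ has the *similarity property* if every bounded unital complex-linear representation of $M$ on a Hilbert space is similar to a ∗-representation. By Haagerup [H], every C*-algebra without tracial states has this property, so every properly infinite $M$ does.

**Corollary F.** *Let $M$ be σ-finite with no finite type I summand. Suppose that $N$ is finite, or that $N=B(K)$ and $M$ has the similarity property. Then every admissible $\Phi:M\to N$ is conjugate, by an invertible element of $N$, to the direct sum of a linear and a conjugate-linear normal ∗-homomorphism. In Theorem B(1), $\Phi$ may be chosen to be such a direct sum.*

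*Proof.* By Theorem A, $\Phi$ is bounded, real-linear and σ-normal.

A bounded group of invertible elements of a finite von Neumann algebra is conjugate within that algebra to a group of unitaries [VZ]. If $N$ is finite, apply this to the image of the unitary group of $M$. Unitaries span $M$ over $\mathbb R$, so the conjugated homomorphism preserves adjoints.

In the second case, the $\pm i$ eigenspaces of $\Phi(i1)$ split $\Phi$ into a linear and a conjugate-linear representation. The latter is linear on the conjugate Hilbert space. Apply the similarity property to both.

Once adjoints are preserved, these eigenspaces are orthogonal, and both summands are normal by σ-finiteness. For the last assertion, apply the result to $eNe$ and absorb the similarity into $c$. ∎

For example, let $H$ be separable and infinite-dimensional. Then every lattice homomorphism from the operator ranges of $H$ to those of $K$ that preserves the zero space and the whole space has the form
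$$\operatorname{ran}a\longmapsto S\operatorname{ran}\bigl((a\otimes1)\oplus(\bar a\otimes1)\bigr),$$
where $S:(H\otimes K_1)\oplus(\overline H\otimes K_2)\to K$ is bounded and invertible.

For general targets, this reduction is impossible. Suppose $N$ is not the direct sum of a finite algebra and an injective algebra. Pisier and Roydor [PR] prove that there is a unital completely bounded homomorphism $u:A\to N$, with $A$ a C*-algebra, that is not similar within $N$ to a ∗-homomorphism. Its weak*-continuous extension $\Phi:A^{**}\to N$ is admissible.

Suppose $\Phi_{\rm aff}=c(\pi_{\rm aff}\oplus0)c^\dagger$ as in Theorem B, with $\pi$ preserving adjoints. Evaluation at $1$ forces $\operatorname{ran}c=K$ and $e=s(c)$. Then $|c^*|$ is invertible and conjugates $u$ to a ∗-homomorphism, a contradiction. So Theorem A gives homomorphisms that are not Ghosh–Nayak maps even up to conjugation.

### Independence from ZFC

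**Corollary G.** *Let $\mathrm B(M)$ be the assertion that every complex-linear unital homomorphism $M\to N$ that extends to a near-semiring homomorphism is bounded and σ-normal, for every $N$.*

1. *$\mathrm B(M)$ holds if every $Mz_n$ is finite-dimensional.*
2. *If ZFC is consistent, so is ZFC together with "$\mathrm B(M)$ holds for all $M$".*
3. *Under the continuum hypothesis, $\mathrm B(M)$ fails whenever $M$ has separable predual and some $Mz_n$ is infinite-dimensional.*

*In particular, $\mathrm B(\ell^\infty)$ is independent of ZFC, provided ZFC is consistent.*

*Proof.* For linear $\Phi$, the summands constructed in Section 4 are linear. Each local summand factors through some $Mz_n=M_n(Zz_n)$, and is bounded if its restriction to $Zz_n$ is bounded. This is automatic in (1). For (2), use the theorem of Solovay and Woodin [DW]: it is consistent that every algebra homomorphism from any $C(X)$, with $X$ compact, into a Banach algebra is bounded. In both cases Lemma 4.2 gives σ-normality.

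For (3), write $z_n=\sum_{m\ge1}y_m$ with nonzero central projections $y_m$. Choose an ultrafilter $\mathcal U$ containing all tails of this sum. The character of $Z$ determined by $\mathcal U$ gives a decomposition $O_{\mathcal U}=\mathbb C1\oplus\mathfrak m$. The ideal $\mathfrak m$ contains the nonzero class of $\sum2^{-m}y_m$. It is a non-unital integral domain of cardinality $2^{\aleph_0}$.

Under the continuum hypothesis, every commutative complex algebra with these properties embeds in the radical convolution algebra $L^1(\mathbb R_+,e^{-t^2}dt)$. This is Esterle's theorem [E]; see also [D, §5.7]. The convolution algebra acts by bounded operators on $K_0=L^2(\mathbb R_+,e^{-2t^2}dt)$.

We thus obtain a unital linear action of $O_{\mathcal U}$ on $K_0$. Nonzero elements of $\mathfrak m$ act injectively, by Titchmarsh's convolution theorem. Elements outside $\mathfrak m$ act invertibly, because the convolution algebra is radical. Therefore
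$$M\longrightarrow M_n(O_{\mathcal U})\longrightarrow B(K_0^n)$$
is local, hence admissible. It kills every $y_m$ but sends their sum to $1$. It is not σ-normal, so by Lemma 4.2 it is unbounded. ∎

### The type restrictions cannot be dropped

* For $M=N=\mathbb C$, the map fixing scalars and sending $\bot$ to $0$ is a second multiplicative extension of the identity. The map $\lambda\mapsto|\lambda|$, $\bot\mapsto\bot$ is multiplicative but not additive. So the exclusion of abelian summands is needed in Theorems A and B(2).

* For $M=N=\ell^\infty$, the map $\operatorname{ran}a\mapsto\operatorname{ran}a^2$ is a lattice automorphism. A ring homomorphism inducing it would fix all projections, hence the sequence $a=(1/m)$. But $\operatorname{ran}a\ne\operatorname{ran}a^2$. So Theorem C fails in type $\mathrm I_1$.

* For $M=N=M_2(\mathbb C)$, transposing two lines and fixing all others gives a lattice automorphism. A ring homomorphism inducing it would fix every rank-one idempotent whose range and kernel differ from those two lines. These idempotents generate the ring, so the homomorphism would be the identity. Thus Theorem C also fails in type $\mathrm I_2$.
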